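# A short proof of the large deviation principle for quasilinear parabolic SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the small-noise large deviation principle of Dong, Zhang and Zhang for quasilinear parabolic SPDEs. One deterministic Gronwall estimate shows that an approximate solution of the controlled PDE is close to the true solution. Doob's inequality shows that, after a change of measure, the SPDE solution is such an approximate solution. Both large deviation bounds follow directly, in a stronger topology than in the original theorem.

## 1. The theorem

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $H=L^2(\mathbb T^d)$ and $V=H^1(\mathbb T^d)$, with dual $V'$. Fix $T>0$ and $u_0\in H$. We assume:

**(H)** The maps $A:\mathbb R\to\mathbb R^{d\times d}$, $B:\mathbb R\to\mathbb R^d$ and $\sigma=(\sigma_j)_{j\ge1}:\mathbb R\to\ell^2$ are Lipschitz. The matrix $A$ is bounded, and $A(r)\xi\cdot\xi\ge\delta|\xi|^2$ for some $\delta>0$ and all $r,\xi$.

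Write $F(u)=\operatorname{div}(A(u)\nabla u-B(u))$, and $\sigma(u)k=\sum_j\sigma_j(u)k_j$ for $k\in\ell^2$. Set
$$
\mathcal E=C([0,T];H)\cap L^2(0,T;V),\qquad [u]_t^2=\sup_{s\le t}\|u(s)\|_H^2+\int_0^t\|u(s)\|_V^2\,ds .
$$
The norm of $\mathcal E$ is $[\,\cdot\,]_T$.

Let $W=(\beta_j)_{j\ge1}$ be independent Brownian motions on $[0,T]$, on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),P)$. Consider
$$
u^\varepsilon(t)=u_0+\int_0^tF(u^\varepsilon)\,ds+\sqrt\varepsilon\int_0^t\sigma(u^\varepsilon)\,dW. \tag{1}
$$
A *strong solution* is an adapted process with paths in $\mathcal E$ that is a measurable function of $W$ and almost surely satisfies (1) in $V'$ for all $t$.

For a control $h\in\mathcal H=L^2(0,T;\ell^2)$, put $J(h)=\frac12\int_0^T|h|^2dt$. The *skeleton equation* is
$$
v(t)=u_0+\int_0^t\big(F(v)+\sigma(v)h\big)\,ds. \tag{2}
$$

**Theorem.** *Assume (H).*

*(i) For each $h\in\mathcal H$, equation (2) has a unique solution $u_h\in\mathcal E$. The function $I(f)=\inf\{J(h):u_h=f\}$, with $\inf\emptyset=\infty$, has compact sublevel sets in $\mathcal E$.*

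*(ii) Let $u^\varepsilon$, $\varepsilon>0$, be strong solutions of (1). For every open $G\subset\mathcal E$ and closed $\Gamma\subset\mathcal E$,*
$$
\liminf_{\varepsilon\to0}\varepsilon\log P(u^\varepsilon\in G)\ge-\inf_GI,\qquad
\limsup_{\varepsilon\to0}\varepsilon\log P(u^\varepsilon\in\Gamma)\le-\inf_\Gamma I .
$$

### Previous results

The main theorem of Dong, Zhang and Zhang [DZZ] is this large deviation principle (LDP) in $C([0,T];H)$. They also assume that $A,B\in C^1$ and that $u_0\in L^p$ for all $p<\infty$. Their noise space is identified with $\ell^2$ by its orthonormal basis. The inclusion $\mathcal E\subset C([0,T];H)$ is continuous, so the theorem above contains theirs, with the same good rate function (equal to $\infty$ outside $\mathcal E$). As in [DZZ], the processes $u^\varepsilon$ are the given objects of the theorem. For their construction see [DHV, HZ].

Later work treats abstract equations. Pan, Shang, Zhai and Zhang [PSZZ] prove an LDP in $C([0,T];H)$ for fully local monotone coefficients, and list convection–diffusion equations among their applications. They use moment estimates, compactness and pseudomonotonicity. Theewis and Veraar [TV] obtain an LDP in $\mathcal E$ in the critical variational setting. They require the quasilinear part to be locally Lipschitz from $H$ to $\mathcal L(V,V')$, which (H) does not imply. All three proofs rest on the weak convergence method of Budhiraja and Dupuis [BD].

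### What is new

The contribution is the proof. It rests on two observations.

1. Both the noise and a weakly small change of control are small additive errors in the *strong* norm of $\mathcal E$. They can therefore be subtracted path by path.
2. A single functional, a smoothed version of $\|w\|_{L^2}^2+M\|w\|_{L^1}$, controls the effect of such errors with a Gronwall constant independent of $M$.

The resulting Proposition 2 replaces three separate arguments in [DZZ]: uniqueness for (2), continuity in the control, and convergence of the controlled SPDE. We need no moment estimates or Itô formula for the SPDE, no tightness, no Skorokhod representation and no identification of stochastic limits. We also invoke no large deviation theorem, including that of [BD]. The compactness of $V\subset H$ is used once, in a routine Galerkin construction.

Several ingredients are borrowed.

- Smoothing the $L^1$ norm is the Yamada–Watanabe device, used for this equation in [HZ]. Splitting according to the size of $|\nabla v|$ appears in [DZZ].
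- Subtracting a stochastic term is classical, and [DMH] uses it to prove regularity. The auxiliary integral $y_n$ below is familiar from work such as [Liu].
- Comparison with the skeleton driven by the same random control comes from [MSZ].
- The lower bound is the usual Cameron–Martin argument. The upper bound uses Föllmer's drift and entropy identity [F, Le].

## 2. Standard tools

We use the following textbook facts.

**(T1)** The Hilbert space $\mathcal Y=\{w\in L^2(0,T;V):w'\in L^2(0,T;V')\}$ embeds continuously in $\mathcal E$ and compactly in $L^2(0,T;H)$, and $C^1([0,T];V)$ is dense in it [LM, Ch. 1; Te, Ch. III]. By density, if $w\in\mathcal Y$ and $\phi\in C^2(\mathbb R)$ has bounded second derivative, then $t\mapsto\int\phi(w)\,dx$ is absolutely continuous with derivative $\langle w',\phi'(w)\rangle$.

**(T2)** (Itô isometry and Doob's inequality [DZ, Ch. 4].) Let $\|\cdot\|_{\rm HS}$ be the Hilbert–Schmidt norm of operators $\ell^2\to V$. If $\Psi$ is predictable and $\int_0^T\|\Psi\|_{\rm HS}^2dt<\infty$ almost surely, then $\int_0^\cdot\Psi\,dW$ is continuous in $V$. For every stopping time $\tau\le T$,
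$$
E\sup_{t\le\tau}\Big\|\int_0^t\Psi\,dW\Big\|_V^2\le4E\int_0^\tau\|\Psi\|_{\rm HS}^2\,dt .
$$

**(T3)** (Girsanov [DZ, Ch. 10].) Let $h$ be predictable with paths in $\mathcal H$, and suppose that
$$
Z^h=\exp\Big(\varepsilon^{-1/2}\int_0^Th\cdot dW-\varepsilon^{-1}J(h)\Big)
$$
has mean one. Under $Q=Z^hP$, the process $\widetilde W=W-\varepsilon^{-1/2}\int_0^\cdot h\,ds$ is a sequence of independent $(\mathcal F_t)$-Brownian motions. Note that
$$
\varepsilon\log Z^h=J(h)+\sqrt\varepsilon\int_0^Th\cdot d\widetilde W. \tag{3}
$$

**(T4)** (Itô representation.) Every bounded measurable function $Z$ of $W$ equals $EZ+\int_0^T\xi\cdot dW$ for a predictable $\xi$ with $E\int_0^T|\xi|^2dt<\infty$. See [RY, Ch. V, §3] for finitely many Brownian motions. The countable case follows by martingale convergence and the Itô isometry.

We also record two consequences of (H). For $u\in V$ and $k\in\ell^2$,
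$$
\|F(u)+\sigma(u)k\|_{V'}\le C(1+\|u\|_V)+C|k|(1+\|u\|_H), \tag{4}
$$
$$
\|\sigma(u)\|_{\rm HS}^2=\sum_j\|\sigma_j(u)\|_V^2\le C(1+\|u\|_V^2). \tag{5}
$$
Bound (4) is immediate. For (5), use $|\sigma(r)|\le C(1+|r|)$ and take difference quotients in
$$
\sum_j\|\sigma_j(u(\cdot+y))-\sigma_j(u)\|_H^2\le C\|u(\cdot+y)-u\|_H^2\le C|y|^2\|\nabla u\|_H^2 .
$$
Borel subsets of $V$ are Borel in $H$, so viewing our integrands in $V$ raises no measurability issue.

## 3. The deterministic estimate

We begin with the test function.

**Lemma 1.** *For $M\ge1$ let*
$$
\phi(r)=r^2+\sqrt{M^{-2}+M^2r^2}.
$$
*For $g\ge0$ put $g_M=2(g-M)_++g/M$. Then, for all $r,z\in\mathbb R$:*

*(a) $2\le\phi''(r)\le3M^3$;*

*(b) $\phi''(r)\big(r^2+(r^2\wedge1)g\big)\le4\phi(r)+g_M$;*

*(c) $|\phi'(r)|(|r|+|z|)\le3\phi(r)+2M^3z^2$.*

*Proof.* Let $\psi$ denote the square root. Then $\psi\ge\max(M^{-1},M|r|)$, $|\psi'|\le M$ and $\psi''=\psi^{-3}$. Hence $0<\psi''\le M^3$, which gives (a), and $r^2\psi''\le1/M$.

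For (b), add the inequalities $r^2\phi''\le2r^2+1/M\le2\phi$ and
$$
\phi''\,(r^2\wedge1)g\le2(r^2\wedge1)g+g/M\le2M|r|+2(g-M)_++g/M\le2\phi+g_M .
$$
For (c), use $|\phi'|\le2|r|+M$. This gives $|\phi'||r|\le2\phi$ and
$$
|\phi'||z|\le r^2+z^2+M^{-1}+M^3z^2\le\phi+2M^3z^2 .\qquad\square
$$

Say that $u\in\mathcal E$ has *defect* $m\in\mathcal E$ for the control $h$ if
$$
u(t)=u_0+\int_0^t\big(F(u)+\sigma(u)h\big)\,ds+m(t),\qquad 0\le t\le T .
$$

**Proposition 2 (stability).** *Let $h_n\to h$ weakly in $\mathcal H$, and let $v\in\mathcal E$ solve (2) with control $h$. Let $u_n$ have defect $m_n$ for the control $h_n$, and let $t_n\in[0,T]$. If $[m_n]_{t_n}\to0$, then $[u_n-v]_{t_n}\to0$.*

*Proof.* Constants $C$ do not depend on $n$ or $M$. Note that $(h_n)$ is bounded in $\mathcal H$.

*Step 1: subtract the errors.* Put $y_n(t)=\int_0^t\sigma(v)(h_n-h)\,ds$. By (5), the operator $k\mapsto\int_0^t\sigma(v)k\,ds$ from $\mathcal H$ to $V$ is Hilbert–Schmidt, hence compact. So $y_n(t)\to0$ in $V$ for each $t$. The convergence is uniform in $t$, because of the equicontinuity bound
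$$
\|y_n(t)-y_n(s)\|_V^2\le C\int_s^t\|\sigma(v(r))\|_{\rm HS}^2\,dr .
$$
Thus $z_n=m_n+y_n$ satisfies $[z_n]_{t_n}\to0$.

It remains to show that $[w_n]_{t_n}\to0$, where $w_n=u_n-v-z_n$. Drop the index from $u,w,z$. We have
$$
w'=F(u)-F(v)+(\sigma(u)-\sigma(v))h_n,\qquad w(0)=0,
$$
and so $w\in\mathcal Y$ by (4).

*Step 2: apply Gronwall's lemma.* Write $F(u)-F(v)=\operatorname{div}(A(u)\nabla w+q)$, where
$$
q=A(u)\nabla z+(A(u)-A(v))\nabla v-(B(u)-B(v)).
$$
Put $g=|\nabla v|^2\in L^1((0,T)\times\mathbb T^d)$ and
$$
e_n=(1+|h_n|)z^2+|\nabla z|^2+(z^2\wedge1)g .
$$
Since $u-v=w+z$ and $|A(u)-A(v)|\le C(|u-v|\wedge1)$,
$$
|q|^2\le C\big(w^2+(w^2\wedge1)g+e_n\big).
$$
Let $\Phi(t)=\int\phi(w(t))\,dx$. By (T1), ellipticity, Young's inequality and Lemma 1,
$$
\begin{aligned}
\Phi'&=-\int\phi''(w)\nabla w\cdot\big(A(u)\nabla w+q\big)\,dx+\int\phi'(w)(\sigma(u)-\sigma(v))h_n\,dx\\
&\le\int\phi''(w)\Big(-\frac\delta2|\nabla w|^2+\frac{|q|^2}{2\delta}\Big)dx+C|h_n|\int|\phi'(w)|(|w|+|z|)\,dx\\
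&\le-\delta\|\nabla w\|_H^2+C(1+|h_n|)\Phi+C\int(g_M+M^3e_n)\,dx .
\end{aligned}
$$
Now $\Phi(0)=1/M$ and $\Phi\ge\|w\|_H^2$. Gronwall's lemma gives
$$
[w_n]_{t_n}^2\le C\Big(\frac1M+\int_0^T\!\!\int g_M\,dx\,dt+M^3\int_0^{t_n}\!\!\int e_n\,dx\,dt\Big). \tag{6}
$$
For every $L\ge1$ we have $(z^2\wedge1)g\le Lz^2+(g-L)_+$. Hence
$$
\int_0^{t_n}\!\!\int e_n\,dx\,dt\le CL\,[z_n]_{t_n}^2+\int_0^T\!\!\int(g-L)_+\,dx\,dt .
$$
Since $g$ is integrable and $L$ is arbitrary, the left side tends to $0$ as $n\to\infty$. In (6), let $n\to\infty$ and then $M\to\infty$. The integral of $g_M$ vanishes by dominated convergence. $\square$

**Lemma 3.** *For every $h\in\mathcal H$, equation (2) has a solution in $\mathcal E$.*

*Proof.* Let $\Pi_n$ be the projection onto the Fourier modes of frequency at most $n$. It is a contraction on $V$, $H$ and $V'$. Consider the finite-dimensional ODE
$$
v_n'=\Pi_n\big(F(v_n)+\sigma(v_n)h\big),\qquad v_n(0)=\Pi_nu_0 .
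$$
Its right side is locally Lipschitz in $v_n$, with a constant integrable in time. Testing with $v_n$ gives
$$
\frac d{dt}\|v_n\|_H^2+\delta\|\nabla v_n\|_H^2\le C(1+|h|)(1+\|v_n\|_H^2).
$$
So $v_n$ exists on $[0,T]$, and $(v_n)$ is bounded in $\mathcal E$. By (4) it is bounded in $\mathcal Y$.

By (T1), a subsequence converges to some $v\in\mathcal Y\subset\mathcal E$, weakly in $\mathcal Y$ and strongly in $L^2((0,T)\times\mathbb T^d)$. The Lipschitz functions $A(v_n)$, $B(v_n)$, $\sigma(v_n)$ then converge strongly in $L^2$ to $A(v)$, $B(v)$, $\sigma(v)$. Also $\nabla v_n\to\nabla v$ weakly in $L^2$, and $v_n(t)\to v(t)$ weakly in $H$ for each $t$. Test the integrated ODE against a trigonometric polynomial and pass to the limit. This gives (2). $\square$

**Proof of Theorem (i).** Lemma 3 gives existence. Apply Proposition 2 with $m_n=0$ and $t_n=T$. Constant sequences give uniqueness. General sequences show that $u_{h_n}\to u_h$ in $\mathcal E$ whenever $h_n\to h$ weakly.

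The ball $\{J\le a\}$ is weakly sequentially compact, so
$$
K_a=\{u_h:J(h)\le a\}
$$
is compact in $\mathcal E$. Hence so is $\{I\le a\}=\bigcap_{b>a}K_b$. $\square$

**Corollary 4.** *For $a\ge0$ and $\rho>0$ there is $\kappa>0$ with the following property. If $u$ has defect $m$ for a control $h$ with $J(h)\le a$, then for every $t\in[0,T]$,*
$$
[m]_t\le\kappa\quad\Longrightarrow\quad[u-u_h]_t<\rho .
$$

*Proof.* Otherwise there are $u_n,m_n,h_n,t_n$ with $J(h_n)\le a$, $[m_n]_{t_n}\to0$ and $[u_n-u_{h_n}]_{t_n}\ge\rho$. Pass to a subsequence with $h_n\to h$ weakly. By Proposition 2, both $[u_n-u_h]_{t_n}$ and $[u_{h_n}-u_h]_{t_n}$ tend to $0$, a contradiction. $\square$

## 4. The large deviation bounds

For a random control $h$, define $u_h$ path by path. It is measurable because $h\mapsto u_h$ is continuous.

**Lemma 5.** *For $a\ge0$ and $\rho>0$ there is a constant $C_{a,\rho}$ such that, for all $\varepsilon>0$ and all $h$ and $Q$ as in (T3),*
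$$
Q\big(J(h)\le a,\ [u^\varepsilon-u_h]_T\ge\rho\big)\le C_{a,\rho}\,\varepsilon .
$$

*Proof.* By (1), $u^\varepsilon$ has defect
$$
m=\sqrt\varepsilon\int_0^\cdot\sigma(u^\varepsilon)\,d\widetilde W
$$
for the control $h$. By (5) and (T2), $m$ is continuous in $V$, so its paths lie in $\mathcal E$. Put
$$
R=\rho+\max_{f\in K_a}[f]_T,\qquad \tau=T\wedge\inf\{t:[u^\varepsilon]_t\ge R\}.
$$
The adapted process $[u^\varepsilon]_t$ is continuous and starts at $\|u_0\|_H<R$. Hence $[u^\varepsilon]_\tau\le R$, with equality if $\tau<T$. By (5) and (T2), applied under $Q$,
$$
E_Q[m]_\tau^2\le(1+T)\,E_Q\sup_{t\le\tau}\|m(t)\|_V^2\le C\varepsilon(T+R^2).
$$
Take $\kappa$ from Corollary 4. If $J(h)\le a$ and $[m]_\tau\le\kappa$, then $[u^\varepsilon-u_h]_\tau<\rho$. This forces $[u^\varepsilon]_\tau<R$, and so $\tau=T$.

The event in the lemma is therefore contained in $\{[m]_\tau>\kappa\}$. By Chebyshev's inequality its $Q$-probability is at most $C\varepsilon(T+R^2)/\kappa^2$. $\square$

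**Proof of Theorem (ii): lower bound.** Let $h\in\mathcal H$ be deterministic with $u_h\in G$, and put $a=J(h)$. Choose $\rho>0$ such that $G$ contains the open $\rho$-ball about $u_h$. We have $EZ^h=1$, so let $Q=Z^hP$.

Lemma 5 gives $Q(u^\varepsilon\notin G)\le C_{a,\rho}\varepsilon$. The stochastic integral in (3) is a centred Gaussian under $Q$, so $Q(Z^h\le e^{a/\varepsilon})\ge\frac12$. Therefore
$$
P(u^\varepsilon\in G)=E_Q\big[\mathbf 1_{\{u^\varepsilon\in G\}}/Z^h\big]\ge\big(\tfrac12-C_{a,\rho}\varepsilon\big)e^{-a/\varepsilon}.
$$
Thus $\liminf_{\varepsilon\to0}\varepsilon\log P(u^\varepsilon\in G)\ge-J(h)$. Optimise over $h$.

**Upper bound.** We may assume that $\Gamma\neq\emptyset$ and $\inf_\Gamma I>0$. Fix $0<a<\inf_\Gamma I$. The compact set $K_a$ is disjoint from the closed set $\Gamma$, so their distance $\rho$ is positive.

Fix $\varepsilon\in(0,1)$ and put $D=\{u^\varepsilon\in\Gamma\}$ and $p=P(D)$. We bound $p$, and may assume $p>0$. The idea is to condition on $D$, keeping a small multiple of $P$ so that the density stays positive. Let
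$$
Z=\varepsilon+(1-\varepsilon)\frac{\mathbf 1_D}{p},\qquad Q=ZP .
$$
Then $EZ=1$, $\varepsilon\le Z\le1/p$ and $Q(D^c)\le\varepsilon$.

By (T4), $Z_t=E[Z\mid\mathcal F_t]=1+\int_0^t\xi\cdot dW$, and $Z_t\ge\varepsilon$. Define $h(t)=\sqrt\varepsilon\,\xi(t)/Z_t$. Then $dZ_t=\varepsilon^{-1/2}Z_t\,h\cdot dW$, so $Z=Z^h$.

The bounds on $Z$ give $E_QJ(h)<\infty$. The stochastic integral in (3) therefore has $Q$-mean zero, and
$$
E_QJ(h)=\varepsilon E_Q\log Z\le\varepsilon\log(1/p). \tag{7}
$$
On $D\cap\{J(h)\le a\}$ we have $u^\varepsilon\in\Gamma$ and $u_h\in K_a$, so $[u^\varepsilon-u_h]_T\ge\rho$. Lemma 5 gives
$$
Q(J(h)\le a)\le Q(D^c)+C_{a,\rho}\varepsilon\le(1+C_{a,\rho})\varepsilon .
$$
Together with (7), this yields
$$
\varepsilon\log p\le-a\,Q(J(h)>a)\le-a+a(1+C_{a,\rho})\varepsilon .
$$
Let $\varepsilon\to0$ and then $a\uparrow\inf_\Gamma I$. $\square$
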